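\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal O}
\newcommand{\FF}{\mathbb F}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}

\title{The arithmetic Euler top by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Buium and Previato constructed an arithmetic analogue of the Euler equations for the rigid body and classified such analogues mod $p$. We give a simpler proof of both results, which needs no chart and no integration: one takes any Frobenius lift that preserves the two prime integrals and averages it along the classical flow. The resulting lift is defined on the whole of each smooth ordinary level set.
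\end{abstract}

\maketitle

\section{Introduction}

In Buium's theory of arithmetic differential equations \cite{char,book}, Frobenius lifts play the part of vector fields. Buium and Previato \cite{BP} brought the rigid body into this theory; see \cite{BP2,ham} for later developments. The aim of this note is to simplify the proofs of their two theorems.

The \emph{classical Euler flow} is the derivation
\begin{equation}\label{D}
D=(a_2-a_3)x_2x_3\frac{\partial}{\partial x_1}+(a_3-a_1)x_3x_1\frac{\partial}{\partial x_2}+(a_1-a_2)x_1x_2\frac{\partial}{\partial x_3}.
\end{equation}
It kills the quadratic forms
\[
H_1=a_1x_1^2+a_2x_2^2+a_3x_3^2,\qquad H_2=x_1^2+x_2^2+x_3^2 .
\]
A general level set $E_c=\{H_1=c_1,\ H_2=c_2\}$ is an affine elliptic curve, on which $D$ is dual to an invariant $1$-form $\omega_c$.

Throughout, $p$ is an odd prime, $A$ is a complete discrete valuation ring with maximal ideal $pA$ and residue field $\FF$ algebraic over $\FF_p$, and $a_1,a_2,a_3\in A$ are distinct mod $p$. A hat denotes $p$-adic completion and a bar denotes reduction mod $p$. A Frobenius lift $\phi$ and its $p$-derivation $\delta$ are related by $\phi(f)=f^p+p\,\delta f$.

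\begin{theorem}[Buium--Previato]\label{intro1}
There are an open set $X\subset\mathbb A^3_A$ with $\overline X\neq\emptyset$, a unit $\lambda\in\cO(X)^\times$, and a $p$-derivation $\delta$ on $\cO(\widehat X)$ such that:

1) $\delta H_1=\delta H_2=0$;

2) for all $c$ in a Zariski open set with $\delta c=0$, the Frobenius lift $\phi_c$ induced on $\widehat E_c\cap\widehat X$ satisfies $\frac{\phi_c^*}{p}\omega_c\equiv\lambda(c)\,\omega_c$ mod $p$.
\end{theorem}

Such a $\delta$ is called an \emph{arithmetic Euler flow}.

\begin{theorem}[Buium--Previato]\label{intro2}
If $\FF$ is infinite, the arithmetic Euler flows on $\widehat X$, taken mod $p$, form a principal homogeneous space for the kernel of $D$ on $\cO(\overline X)$.
\end{theorem}

The precise statements are Theorems \ref{main1} and \ref{main2} below. There $X$ is explicit and $\lambda=h^{-1}$, where $h$ is the Hasse invariant.

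The proof in \cite{BP} takes place in the chart $x_1x_2\neq0$. It classifies the $p$-derivations that kill $H_1,H_2$ by their value on $x_3$. This is done once with \'etale coordinates and once more, as is needed for Theorem \ref{intro2}, with Cramer's rule and square roots. A suitable value is then produced by term by term integration, and its effect on $\omega_c$ is computed. A related explicit argument for Weierstrass curves is given in \cite{lie}, where leaving the chart depends on a cancellation of denominators. We know of no other proof.

Here one formula replaces the chart, the classification and the integration. Since $D^p\equiv hD$ mod $p$, the operator $1-h^{-1}D^{p-1}$ is, mod $p$, a projector onto the prime integrals of $D$: it averages along the flow. Take \emph{any} Frobenius lift $\psi$ with $\psi(H_j)=H_j^p$ and set
\begin{equation}\label{formula}
\phi\equiv(1-h^{-1}D^{p-1})\circ\psi\pmod{p^2}.
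\end{equation}
The Leibniz rule shows that $\phi$ is again a ring homomorphism and that
\begin{equation}\label{star}
D\phi(f)\equiv p\,h^{-1}(Df)^p\pmod{p^2}\qquad\text{for all }f.
\end{equation}
This congruence is assertion 2 of Theorem \ref{intro1}, on all level sets at once, and Theorem \ref{intro2} can be read off from it as well. The original proof is also elementary, so the gain is in the structure of the argument rather than in the tools. As by-products, $x_1x_2$ need not be inverted, and the same formula works for ordinary abelian schemes (Remark \ref{abelian}).

We have not seen \eqref{formula} in the literature, but its ingredients are classical, and we prove all that we use. Lemma \ref{leibniz} is a form of an identity of Hochschild \cite{Ho}. Lemma \ref{hasse} is a standard description of the Hasse invariant (cf.\ \cite[\S12.4]{KM}), and its proof is a computation with Cartier's operator \cite{Ca} in disguise. The projector is familiar from $\mu_p$-actions (cf.\ \cite[\S6]{Tz}). Frobenius splittings, which are projectors of a similar kind, are used in \cite{AZ} to lift varieties mod $p^2$. Expressing assertion 2 as a commutation relation with $D$ is an idea found in \cite{lie}, and comparing two Frobenius lifts by a derivation is standard \cite{DI}.

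Sections 2 and 3 set up the geometry and the arithmetic, and Section 4 treats the Hasse invariant. The results are stated in Section 5 and proved in Section 6.

\section{The geometric setting}

Let $N(z_1,z_2)=\prod_{i=1}^3(z_1-a_iz_2)$. Fix a polynomial $Q\in A[x_1,x_2,x_3]$ that is nonzero mod $p$ and divisible by $N(H_1,H_2)$, and put
\[
X=\Spec A[x_1,x_2,x_3][1/Q].
\]
We map $X$ to $\mathbb A^2$ by $(H_1,H_2)$.

\begin{lemma}\label{omega}
The $2\times2$ minors of the Jacobian matrix of $(H_1,H_2)$ are $\pm4Dx_i$, and they generate the unit ideal of $\cO(X)$. The map $X\to\mathbb A^2$ is smooth, and $\Omega_{X/\mathbb A^2}$ is free on a form $\omega$ such that
\begin{equation}\label{df}
df=(Df)\,\omega\qquad\text{for all }f\in\cO(X).
\end{equation}
\end{lemma}

\begin{proof}
The minors are computed directly. A prime ideal containing all of them contains two of the variables, hence one of the $H_1-a_iH_2$, hence $Q$; so there is no such prime. Therefore the map is smooth and $\Omega_{X/\mathbb A^2}$ is invertible. The map $\Omega_{X/\mathbb A^2}\to\cO(X)$ given by $df\mapsto Df$ is onto, hence bijective, and $\omega$ is the preimage of $1$.
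\end{proof}

Thus any derivation from $\cO(X)$ to a module that kills $A,H_1,H_2$ has the form $f\mapsto(Df)\cdot m$, for a unique element $m$ of the module. Also $\omega=dx_i/Dx_i$ wherever $Dx_i$ is invertible. So the restriction $\omega_c$ of $\omega$ to $E_c\cap X$ is the canonical form of \cite{BP}.

\section{The arithmetic setting}

Put $B=\cO(\widehat X)$. This ring has no $p$-torsion, $\overline B=\cO(\overline X)$ is a domain, and $D$ extends to $B$ by continuity. A \emph{Frobenius lift} on $B$, or on $B/p^nB$, is a ring endomorphism that reduces mod $p$ to $f\mapsto f^p$ and is compatible with the unique Frobenius lift of $A$. We call it \emph{conservative} if it sends $H_j$ to $H_j^p$ for $j=1,2$. On $B$ this means $\delta H_1=\delta H_2=0$.

\begin{lemma}[Hensel]\label{hensel}
For $n\geq1$, every conservative Frobenius lift on $B/p^nB$ comes from one on $B$.
\end{lemma}

\begin{proof}
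A Frobenius lift amounts to the choice of the images $\Phi_i\equiv x_i^p$ mod $p$ of the $x_i$, since $Q$ then goes to a unit. It is conservative exactly when
\[
\textstyle\sum_i\phi(a_i)\Phi_i^2=H_1^p,\qquad \sum_i\Phi_i^2=H_2^p .
\]
The Jacobian matrix of this system has $2\times 2$ minors congruent to $\pm4(Dx_i)^p$ mod $p$. These generate the unit ideal, so the matrix defines a surjection $\overline B^3\to\overline B^2$. Hence a solution mod $p^n$ can be changed by an element of $p^nB^3$ into a solution mod $p^{n+1}$. Repeat and pass to the limit.
\end{proof}

Taking $n=1$ shows that conservative Frobenius lifts on $B$ exist.

Let $\phi$ be one, and let $c\in A^2$ satisfy $\delta c_1=\delta c_2=0$. Then $\phi(H_j-c_j)=H_j^p-c_j^p$, so $\phi$ induces a Frobenius lift $\phi_c$ on
\[
B_c=B/(H_1-c_1,H_2-c_2)=\cO(\widehat E_c\cap\widehat X).
\]
By Lemma \ref{omega}, $B_c$ has no $p$-torsion and its module of continuous $1$-forms is free on $\omega_c$. The map $\phi_c^*$ is divisible by $p$ on $1$-forms, so $\frac{\phi_c^*}{p}$ is well defined.

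\section{The Hasse invariant}

As in \cite{BP}, consider the quartic
\[
F(z_1,z_2,x)=\big((a_2-a_3)x^2+z_1-a_2z_2\big)\big((a_3-a_1)x^2-z_1+a_1z_2\big).
\]
At $(H_1,H_2,x_3)$ the two factors equal $(a_1-a_2)x_1^2$ and $(a_1-a_2)x_2^2$. Hence
\begin{equation}\label{square}
F(H_1,H_2,x_3)=(Dx_3)^2 .
\end{equation}
The \emph{Hasse invariant} $A_{p-1}(z_1,z_2)$ is the coefficient of $x^{p-1}$ in $F^{(p-1)/2}$. Write
\[
h=A_{p-1}(H_1,H_2).
\]
Then $Dh=0$. Moreover $h\not\equiv0$ mod $p$, because
\[
h(0,1,0)=A_{p-1}(a_2,1)=\big((a_2-a_3)(a_1-a_2)\big)^{(p-1)/2}\in A^\times .
\]

\begin{lemma}\label{leibniz}
For any derivation $D$ of a commutative ring and any element $f$,
\[
D^p(f^p)\equiv p\,f^{p-1}D^pf-p\,(Df)^p\pmod{p^2}.
\]
\end{lemma}

\begin{proof}
By the Leibniz rule,
\[
D^p(f^p)=\sum_{n_1+\dots+n_p=p}\frac{p!}{n_1!\cdots n_p!}\,D^{n_1}f\cdots D^{n_p}f .
\]
The tuples with an entry equal to $p$ contribute $p\,f^{p-1}D^pf$. The tuple $(1,\dots,1)$ contributes $p!\,(Df)^p$, and $p!\equiv-p$ mod $p^2$. Every other term has a coefficient divisible by $p$ and is repeated $p$ times under cyclic permutation.
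\end{proof}

\begin{lemma}\label{hasse}
The Euler flow satisfies $D^p\equiv hD$ mod $p$.
\end{lemma}

\begin{proof}
Work in the field $\FF(x_1,x_2,x_3)$, with $x=x_3$, $y=Dx$ and $\partial=y^{-1}D$. Both $D^p$ and $\partial^p$ are $\FF$-derivations killing $H_1,H_2$, so they are multiples of $D$ by Lemma \ref{omega}. Since $\partial x=1$, we get $\partial^p=0$. Write $D^p=kD$; as $D$ commutes with $D^p$, we have $Dk=0$.

In characteristic zero $D^p(x^p)=p\,D^{p-1}(x^{p-1}y)$. So Lemma \ref{leibniz}, divided by $p$ and then reduced mod $p$, gives $D^{p-1}(x^{p-1}y)=kx^{p-1}y-y^p$. Dividing by $y$ and using \eqref{square}, we get
\[
\partial\big(D^{p-2}(x^{p-1}y)\big)=kx^{p-1}-F(H_1,H_2,x)^{(p-1)/2}.
\]
Now apply $\partial^{p-1}$. The left side becomes $0$. The right side is a polynomial in $x$ of degree at most $2p-2$ with coefficients killed by $\partial$, so only its term in $x^{p-1}$ survives. Thus $(p-1)!\,(k-h)=0$.
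\end{proof}

\section{Statement of the main results}

From now on $Q$ is any polynomial that is nonzero mod $p$ and divisible by $N(H_1,H_2)\cdot h$. Call $c\in A^2$ \emph{admissible} if
\[
\delta c_1=\delta c_2=0\qquad\text{and}\qquad N(c)\,A_{p-1}(c)\in A^\times .
\]

\begin{theorem}\label{main1}
There is a $p$-derivation $\delta$ on $\cO(\widehat X)$ such that:

1) $\delta H_1=\delta H_2=0$;

2) for every admissible $c$, we have on $\widehat E_c\cap\widehat X$
\[
\frac{\phi_c^*}{p}\,\omega_c\equiv A_{p-1}(c)^{-1}\,\omega_c\pmod p .
\]
\end{theorem}

\begin{definition}
An \emph{arithmetic Euler flow} on $\widehat X$ is a $p$-derivation satisfying 1 and 2. Two flows are \emph{congruent mod $p$} if their values on each element of $B$ are congruent mod $p$, that is, if their Frobenius lifts agree on $B/p^2B$.
\end{definition}

\begin{theorem}\label{main2}
If $\FF$ is infinite, the congruence classes mod $p$ of arithmetic Euler flows on $\widehat X$ form a principal homogeneous space for the $\FF$-vector space
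\[
\{K\in\cO(\overline X):\ DK=0\}.
\]
\end{theorem}

\begin{remark}
For $Q=x_1x_2\,N(H_1,H_2)\,h$ these are Theorems 6.1 and 6.5 in the arXiv version of \cite{BP}. One may also take $Q=N(H_1,H_2)\,h$, and then $X$ contains all of $E_c$ for every admissible $c$.
\end{remark}

\section{Proof of the main results}

The averaging step has nothing to do with the particular form of $D$.

\begin{proposition}\label{average}
Let $D$ be a derivation of a commutative ring $B$, and let $h\in B^\times$ satisfy $Dh=0$ and $D^p\equiv hD$ mod $p$. If $\psi$ is a ring endomorphism of $B/p^2B$ lifting the Frobenius, then so is
\[
\phi=(1-h^{-1}D^{p-1})\circ\psi,
\]
and $\phi$ satisfies \eqref{star}.
\end{proposition}

\begin{proof}
We compute in $B/p^2B$. Each value of $\psi$ has the form $f^p+pg$, so all its derivatives are divisible by $p$. In particular $\phi\equiv\psi$ mod $p$. If $u,v$ are two values of $\psi$, then $D^iu\cdot D^jv=0$ for $i,j\geq1$. By the Leibniz rule,
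\[
(u-h^{-1}D^{p-1}u)(v-h^{-1}D^{p-1}v)=uv-h^{-1}D^{p-1}(uv).
\]
So $\phi$ is multiplicative. It is clearly additive and sends $1$ to $1$.

Write $\psi(f)=f^p+pg$. The operator $D^p-hD$ vanishes mod $p$, so it kills $pg$. By Lemma \ref{leibniz},
\[
(D^p-hD)\,\psi(f)=p\,f^{p-1}(D^pf-hDf)-p\,(Df)^p=-p\,(Df)^p .
\]
Since $D\circ\phi=-h^{-1}(D^p-hD)\circ\psi$, this is \eqref{star}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Choose a conservative Frobenius lift $\psi$ by Lemma \ref{hensel}, and average it by Proposition \ref{average}, which applies by Lemma \ref{hasse}. The average agrees with $\psi$ on $A$ and on $H_1,H_2$, because $D$ kills their images. By Lemma \ref{hensel} it comes from a conservative Frobenius lift $\phi$ on $B$, and $\phi$ satisfies \eqref{star}. This gives assertion 1.

For any conservative $\phi$ and any admissible $c$, write $\frac{\phi_c^*}{p}\omega_c=u_c\,\omega_c$. Applying $\frac{\phi_c^*}{p}$ to \eqref{df} gives
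\begin{equation}\label{dictionary}
\frac{D\phi(f)}{p}=u_c\,\phi(Df)\equiv u_c\,(Df)^p\pmod p\qquad\text{in }B_c,
\end{equation}
for all $f\in B$. For our $\phi$ the left side is congruent to $h^{-1}(Df)^p$. The elements $(Dx_i)^p$ generate the unit ideal, so $u_c\equiv h^{-1}=A_{p-1}(c)^{-1}$ mod $p$ in $B_c$. This is assertion 2.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
We have just seen that a conservative lift satisfying \eqref{star} gives an arithmetic Euler flow. Conversely, for an arithmetic Euler flow, \eqref{dictionary} shows that the function $D\phi(f)/p-h^{-1}(Df)^p$ vanishes mod $p$ on every admissible level set. Each $\FF$-point of $\overline X$ lies on such a level set: take for $c_j$ the Teichm\"uller lift of the value of $H_j$ at that point. These points are dense because $\FF$ is infinite, so \eqref{star} holds. By Lemma \ref{hensel}, the classes of flows are therefore exactly the conservative Frobenius lifts on $B/p^2B$ that satisfy \eqref{star}.

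Let $\phi$ be one of them. The conservative lifts on $B/p^2B$ are the maps $\phi+p\theta$, where $\theta$ is an additive map to $\overline B$ that kills $A,H_1,H_2$ and satisfies
\[
\theta(fg)=f^p\theta(g)+g^p\theta(f).
\]
Such a $\theta$ is a derivation into $\overline B$, viewed as a module through the Frobenius. By Lemma \ref{omega}, the conservative lifts on $B/p^2B$ are thus the maps
\[
\phi_K(f)=\phi(f)+pK\,(Df)^p,\qquad K\in\overline B,
\]
each occurring once. Since
\[
D\phi_K(f)=D\phi(f)+p\,(DK)(Df)^p,
\]
the lift $\phi_K$ satisfies \eqref{star} if and only if $DK=0$. So $(K,\phi)\mapsto\phi_K$ is a simply transitive action of the kernel of $D$ on the set of classes, which is nonempty by Theorem \ref{main1}.
\end{proof}

Neither of the following remarks is used above.

\begin{remark}
If $x_1x_2$ divides $Q$, then $Dx_3$ is a unit, and the corrections in Lemma \ref{hensel} can be made without changing $\Phi_3$. Starting from $\psi(x_3)=x_3^p$, we obtain a flow with
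\[
\delta x_3=-h^{-1}D^{p-2}\big(x_3^{p-1}Dx_3\big).
\]
This is a homogeneous polynomial of degree $2p-1$ divided by $h$, which recovers \cite[Remark 6.4]{BP} in closed form.
\end{remark}

\begin{remark}\label{abelian}
Let $\FF$ be algebraically closed, and let $U$ be an affine open set in an ordinary abelian scheme over $A$. By ordinarity there is a basis $D_1,\dots,D_g$ of the invariant derivations with $D_i^p\equiv D_i$ mod $p$. Let $\omega_1,\dots,\omega_g$ be the dual basis. By smoothness there is a Frobenius lift $\psi$ on $\widehat U$. By Proposition \ref{average} and smoothness again, there is a Frobenius lift
\[
\phi\equiv(1-D_1^{p-1})\cdots(1-D_g^{p-1})\circ\psi\pmod{p^2}.
\]
The factors commute, so any one of them may be applied last. Hence $D_i\phi(f)\equiv p\,(D_if)^p$ mod $p^2$ for every $i$. Apply $\frac{\phi^*}{p}$ to $df=\sum_i(D_if)\,\omega_i$. Since the forms $df$ generate $\Omega_{U/A}$, we get $\frac{\phi^*}{p}\omega_i\equiv\omega_i$ mod $p$ for every $i$. This is the Lie invariance mod $p$ conjectured in the introduction of \cite{lie}; we make no claim of priority for it.
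\end{remark}

\begin{thebibliography}{99}

\bibitem{AZ} P. Achinger, M. Zdanowicz, \emph{Serre--Tate theory for Calabi--Yau varieties}, arXiv:1807.11295.

\bibitem{char} A. Buium, \emph{Differential characters of abelian varieties over $p$-adic fields}, Invent. Math. 122 (1995), 309--340.

\bibitem{book} A. Buium, \emph{Arithmetic Differential Equations}, Math. Surveys and Monographs 118, Amer. Math. Soc., 2005.

\bibitem{ham} A. Buium, \emph{Arithmetic analogues of Hamiltonian systems}, arXiv:1805.09630.

\bibitem{lie} A. Buium, \emph{Lie invariant Frobenius lifts and deformation of the Hasse polynomial}, arXiv:1805.09636.

\bibitem{BP} A. Buium, E. Previato, \emph{Arithmetic Euler top}, J. Number Theory 173 (2017), 37--63; arXiv:1606.02180.

\bibitem{BP2} A. Buium, E. Previato, \emph{The Euler top and canonical lifts}, arXiv:1708.02558.

\bibitem{Ca} P. Cartier, \emph{Une nouvelle op\'eration sur les formes diff\'erentielles}, C. R. Acad. Sci. Paris 244 (1957), 426--428.

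\bibitem{DI} P. Deligne, L. Illusie, \emph{Rel\`evements modulo $p^2$ et d\'ecomposition du complexe de de Rham}, Invent. Math. 89 (1987), 247--270.

\bibitem{Ho} G. Hochschild, \emph{Simple algebras with purely inseparable splitting fields of exponent $1$}, Trans. Amer. Math. Soc. 79 (1955), 477--489.

\bibitem{KM} N. Katz, B. Mazur, \emph{Arithmetic Moduli of Elliptic Curves}, Ann. of Math. Studies 108, Princeton Univ. Press, 1985.

\bibitem{Tz} N. Tziolas, \emph{Quotients of schemes by $\alpha_p$ or $\mu_p$ actions in characteristic $p>0$}, arXiv:1412.7941.

\end{thebibliography}

\end{document}
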